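# The symplectic $d\Delta$-lemma by two reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkulov proved that a hard Lefschetz symplectic manifold of dimension $2m$ satisfies the $d\Delta$-lemma. He deduced that its de Rham complex is formal and that its cohomology is a Frobenius manifold. We give a short proof. The graded space measuring the failure of the lemma is symmetric about degree $m$ and also about degree $m+1$. It is therefore periodic, and since its grading is bounded, it is zero.

## 1. The theorem, earlier proofs, and what is new

Let $(M,\omega)$ be a symplectic manifold of dimension $2m$, with complex-valued forms $\Omega$ and de Rham cohomology $H$. Let $L$ be multiplication by $\omega$, let $\Lambda$ be contraction with the Poisson bivector, and let
$$\Delta=\Lambda d-d\Lambda$$
be the Koszul–Brylinski differential [K, B].

Call a graded vector space $V$ with an operator $L$ of degree $2$ *Lefschetz* if $L^k:V^{m-k}\to V^{m+k}$ is bijective for every $k\ge0$. The hard Lefschetz condition says that $H$ is Lefschetz.

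**Theorem (Merkulov [Me]).** *Suppose that $H$ is Lefschetz.*

**(A)** *The $d\Delta$-lemma holds:*
$$\operatorname{im}d\cap\ker\Delta=\operatorname{im}d\Delta=\operatorname{im}\Delta\cap\ker d.$$

**(B)** *The de Rham complex is formal. More precisely, the inclusion and the projection*
$$(\Omega,d)\longleftarrow(\ker\Delta,d)\longrightarrow(\ker\Delta/\operatorname{im}\Delta,\,0)$$
*are quasi-isomorphisms of complexes.*

**(C)** *If $M$ is compact, the differential Gerstenhaber–Batalin–Vilkovisky algebra $(\Omega,\wedge,d,\Delta)$ makes $H$ a formal Frobenius manifold, with the Poincaré metric, a flat unit and an Euler field.*

Compactness is automatic for connected $M$, because $H^{2m}\cong H^0\neq0$. As in [Me], formality refers to the complex and not to the algebra.

### Earlier proofs

The heart of the theorem is (A). Part (B) follows formally, and (C) follows by the general construction of Barannikov and Kontsevich [BK], as developed by Manin [Man].

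Merkulov derived (A) from a theorem of Mathieu [Mat], whose proof was simplified by Yan [Y]. Cavalcanti [C] supplied steps missing from Merkulov's argument. The complete proof, also written out and refined by Fernández, Muñoz and Ugarte [FMU, §§2–3], starts from the action of $\mathfrak{sl}_2$ on forms and then takes four steps:

1. Prove Mathieu's theorem that every cohomology class contains a *harmonic* form, meaning one killed by both $d$ and $\Delta$.
2. Compute on primitive forms, and use the Lefschetz decomposition, to get $\operatorname{im}\Delta\cap\ker d=\operatorname{im}\Delta\cap\operatorname{im}d$.
3. Exchange $d$ and $\Delta$ using the symplectic star operator and Brylinski's identity $\Delta=\pm{*}d{*}$.
4. Construct a preimage under $d\Delta$ by induction on the degree, using steps 1–3.

Guillemin [G] proved (A) independently, and Tomassini and Wang [TW] extended it to abstract Lefschetz complexes. I cite these two works through the accounts in [LS] and [Li].

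### What is new

The contribution is the proof of (A) in Section 3, which I have not found in the literature. It keeps the $\mathfrak{sl}_2$-action and replaces all four steps by one formal exact sequence and one line of isomorphisms. It does not use Mathieu's theorem, primitive forms or the star operator. It also needs no compactness, Poincaré duality or finite-dimensionality of $H$. The existence of harmonic representatives comes out as a corollary.

The ingredients are known. The two auxiliary cohomologies below and their Lefschetz property are due to Tseng and Yau [TY], building on [Y, G]. Exact sequences among such groups are a standard tool; see [AT]. Using Lefschetz symmetry to kill a differential is in the spirit of Deligne [D].

Sections 4 and 5 deduce (B) and (C) along the known lines. They are written out so that nothing from [Me], [BK] or [Man] is assumed.

## 2. Standard preliminaries

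In Darboux coordinates, where $\omega=\sum du_i\wedge dv_i$, write $\iota_{u_i},\iota_{v_i}$ for contraction with the coordinate vector fields. We normalize $\Lambda=\sum\iota_{v_i}\iota_{u_i}$. (The normalization in [Me] rescales $\Delta$ by a nonzero constant. This does not change (A) or (B), and Section 5 applies to any such multiple.) Cartan's formula gives
$$\Delta=\sum_i(\iota_{v_i}\partial_{u_i}-\iota_{u_i}\partial_{v_i}).\tag{1}$$

These formulas show that $[\Lambda,L]=m-p$ on $\Omega^p$, that $\Delta^2=0$ and that $[\Lambda,\Delta]=0$. By definition, $d\Delta=d\Lambda d=-\Delta d$. Since $d\omega=0$, we have $[L,d]=0$, and so $[L,\Delta]=[[L,\Lambda],d]=d$. In summary,
$$[L,d]=0,\qquad[L,\Delta]=d,\qquad[\Lambda,d]=\Delta,\qquad[\Lambda,\Delta]=0.\tag{2}$$

We use two facts of linear algebra.

**Fact 1.** *Let $V=V^0\oplus\dots\oplus V^{2m}$ carry operators $L,\Lambda$ of degrees $2,-2$, with $[\Lambda,L]=m-p$ on $V^p$. Then $V$ is Lefschetz.*

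For finite-dimensional $V$ this is the textbook symmetry of weights in an $\mathfrak{sl}_2$-module [H, §§6.3, 7.2]. The general case follows because each homogeneous vector $v$ lies in a finite-dimensional graded submodule, the span of the vectors $L^a\Lambda^bv$.

**Fact 2.** *If a degree-preserving linear map $f$ between Lefschetz spaces commutes with $L$, then its kernel and cokernel are Lefschetz.*

Indeed, the isomorphisms $L^k$ on source and target identify the map $f$ in degree $m-k$ with the map $f$ in degree $m+k$.

## 3. Proof of (A)

Put
$$H_{BC}=\frac{\ker d\cap\ker\Delta}{\operatorname{im}d\Delta},\qquad H_A=\frac{\ker d\Delta}{\operatorname{im}d+\operatorname{im}\Delta}.$$
By (2), the operators $L$ and $\Lambda$ commute with $d\Delta$ and preserve both $\ker d\cap\ker\Delta$ and $\operatorname{im}d+\operatorname{im}\Delta$. So they act on $H_{BC}$ and $H_A$, and these spaces are Lefschetz by Fact 1.

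Consider the sequence
$$H^{p-1}\xrightarrow{\ a\ }H_A^{p-1}\xrightarrow{\ d\ }H_{BC}^{p}\xrightarrow{\ b\ }H^{p},\tag{3}$$
where $a$ and $b$ are induced by the identity on forms. Consecutive maps compose to zero, and the sequence is exact:

- If $d\gamma=d\Delta\tau$, then the class of $\gamma$ in $H_A$ contains the closed form $\gamma-\Delta\tau$.
- If a harmonic form equals $d\gamma$, then $\gamma\in\ker d\Delta$.

Set
$$Q=\ker b=\frac{\operatorname{im}d\cap\ker\Delta}{\operatorname{im}d\Delta},\qquad C=\operatorname{coker}a.$$
Exactness gives $Q^p\cong C^{p-1}$ for all $p\in\mathbb Z$. The maps $a$ and $b$ commute with $L$, and $H$ is Lefschetz by hypothesis. So $Q$ and $C$ are both Lefschetz by Fact 2. Hence, for every $p\in\mathbb Z$,
$$\boxed{\,Q^{p}\cong Q^{2m-p}\cong C^{2m-p-1}\cong C^{p+1}\cong Q^{p+2}.\,}$$
Since $Q^p=0$ for $p>2m$, we conclude that $Q=0$. This is the first equality in (A).

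For the second, suppose that $\Delta\gamma$ is $d$-closed. Then $d\gamma\in\operatorname{im}d\cap\ker\Delta$, so $d\gamma=d\Delta\tau$ for some $\tau$. The form $z=\gamma-\Delta\tau$ is closed, and therefore
$$\Delta\gamma=\Delta z=-d\Lambda z\in\operatorname{im}d\cap\ker\Delta=\operatorname{im}d\Delta.$$
The reverse inclusion follows from $d\Delta=-\Delta d$. ∎

## 4. Proof of (B)

The inclusion is injective on cohomology: by (A), an exact form in $\ker\Delta$ equals $d(\Delta\tau)$, and $\Delta\tau\in\ker\Delta$.

It is also surjective on cohomology. If $dz=0$, then $\Delta z\in\operatorname{im}\Delta\cap\ker d$, so $\Delta z=d\Delta\tau$ for some $\tau$. Then $z+d\tau$ is a harmonic representative of $[z]$.

The projection is a chain map, because $d(\ker\Delta)\subset\operatorname{im}d\cap\ker\Delta\subset\operatorname{im}\Delta$. It is surjective, and its kernel $(\operatorname{im}\Delta,d)$ is acyclic by the second equality in (A). So it is a quasi-isomorphism. ∎

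**Remark.** This section used only (A), and it shows that $b:H_{BC}\to H$ is bijective. Since $H_{BC}$ is always Lefschetz, we also recover the known converse: (A) implies the hard Lefschetz condition.

## 5. Proof of (C)

We carry out the construction of [BK, Man].

Choose homogeneous harmonic forms $c_0=1,c_1,\dots,c_r$ representing a basis of $H$. The matrix $g_{ij}=\int_Mc_ic_j$ is invertible by Poincaré duality. Let $x^i$ be supercommuting variables of degree $2-|c_i|$, and put $R=\mathbb C[[x]]$. We work in $\Omega[[x]]$, extending $d$, $\Delta$ and $\int=\int_M$ over $R$ with the usual sign rule. *Degree* now means total degree, and *order* means polynomial degree in $x$.

Identify $R\otimes H$ with the formal vector fields on $H$ by $[c_i]\mapsto\partial_i=\partial/\partial x^i$. We must construct an $R$-bilinear, supercommutative, associative product $\circ$ on $R\otimes H$ with unit $\partial_0$, an Euler field, and a potential $\Phi\in R$ such that
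$$g(X\circ Y,Z)=XYZ\,\Phi$$
for constant vector fields $X,Y,Z$.

### Two identities

Contractions are odd derivations, and forms of degree above $2m$ vanish. Moving two contractions across a product therefore gives $\int\Lambda f\cdot h=\int f\,\Lambda h$. With Stokes' theorem this yields
$$\int df\cdot h=-(-1)^{|f|}\int f\,dh,\qquad\int\Delta f\cdot h=(-1)^{|f|}\int f\,\Delta h.\tag{4}$$
In particular, $\operatorname{im}\Delta$ is orthogonal to $\ker\Delta$.

Next, let $\Gamma\in\Omega[[x]]$ be even, without constant term, and satisfy $\Delta\Gamma=0$. Put
$$d_\Gamma f=df+\Delta(\Gamma f)-\Gamma\Delta f,\qquad F=d\Gamma+\tfrac12\Delta(\Gamma^2).$$
By (1), $\Delta$ is locally a sum of products of two derivations. Hence $d_\Gamma$ is an odd derivation, and the commutator expansion of $e^{-\Gamma}(d+\Delta)e^\Gamma$ stops at the second commutator, giving
$$e^{-\Gamma}(d+\Delta)e^{\Gamma}=\Delta+d_\Gamma+F.$$
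This operator has square zero. Apply its square to $1$. Since $\Delta F=0$ and $F^2=0$, we get
$$d_\Gamma F=0.\tag{5}$$
Also $\Delta d_\Gamma+d_\Gamma\Delta=0$ directly from the definition. So $F=0$ implies $d_\Gamma^2=0$.

### The Maurer–Cartan equation

We solve $F=0$ with
$$\Gamma=\sum_ix^ic_i+\Delta B,\qquad B=B_2+B_3+\cdots,$$
where $B_n$ has order $n$ and degree $3$ and does not involve $x^0$. For any such $B$,
$$F=\Delta\Theta,\qquad\text{where }\Theta=\tfrac12\Gamma^2-dB.$$
Here $F$ has degree $3$ and no terms of order below $2$. It does not involve $x^0$, because $\partial_0F=\Delta\Gamma=0$.

Suppose that $B=B_2+\dots+B_{n-1}$ makes $F$ vanish in orders below $n$. Its order-$n$ term $F_n$ is $\Delta$-exact, and it is $d$-closed by (5). Applying (A) to each coefficient, choose $B_n$ of the required kind with $d\Delta B_n=-F_n$. Adding $B_n$ to $B$ kills $F_n$ and leaves lower orders unchanged. In the limit, $F=0$.

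### The product

Now $d_\Gamma$ is a derivation of square zero, so its cohomology $\mathcal A$ is a supercommutative associative $R$-algebra. By (4), $\int d_\Gamma f=0$ for all $f$, so $\int$ is defined on $\mathcal A$. Differentiating $F=0$ shows that the elements $e_i=\partial_i\Gamma$ are $d_\Gamma$-closed.

Their classes span $\mathcal A$. Indeed, the lowest-order term of a $d_\Gamma$-closed element is $d$-closed, so it equals $\sum a^ic_i+dh$, with $a^i\in R$ and $h$ of that same order. Subtract $\sum a^ie_i+d_\Gamma h$, which raises the order, and repeat.

Since $e_i\in c_i+\operatorname{im}\Delta$, orthogonality gives $\int e_ie_j=g_{ij}$. So the classes of the $e_i$ are also independent over $R$.

Thus $X\mapsto[X\Gamma]$ is an isomorphism $R\otimes H\to\mathcal A$, and we transport the product of $\mathcal A$ to a product $\circ$. Its unit is $\partial_0$, because $\partial_0\Gamma=1$, and
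$$g(X\circ Y,Z)=\int X\Gamma\cdot Y\Gamma\cdot Z\Gamma.\tag{6}$$

### The potential

As in [Me], put
$$\Phi=\int\Bigl(\tfrac16\Gamma^3-\tfrac12\,dB\cdot\Delta B\Bigr).$$
It suffices to treat even constant fields $X,Y,Z$, since odd ones can be multiplied by auxiliary odd constants.

By (4), the expression $\int dB\cdot\Delta B'$ is symmetric in odd elements $B,B'$. Also $Z\Gamma-\Delta ZB$ is $d$-closed, so it pairs to zero with $dB$. Hence
$$Z\Phi=\int\Bigl(\tfrac12\Gamma^2\,Z\Gamma-dB\cdot\Delta ZB\Bigr)=\int\Theta\cdot Z\Gamma.$$
The element $\Theta$ and all its $x$-derivatives are $\Delta$-closed, while the second and higher $x$-derivatives of $\Gamma$ are $\Delta$-exact. By orthogonality, further derivatives contribute only when they fall on $\Theta$. Writing $\beta=XYB$, we obtain
$$XYZ\,\Phi=\int\bigl(X\Gamma\cdot Y\Gamma+\Gamma\Delta\beta-d\beta\bigr)\,Z\Gamma.$$
By (4), the terms containing $\beta$ add up to $\int d_\Gamma(Z\Gamma)\cdot\beta=0$. So (6) gives $XYZ\,\Phi=g(X\circ Y,Z)$.

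### The Euler field

The series $\Phi$ has degree $6-2m$, and $g_{ij}=0$ unless $|c_i|+|c_j|=2m$. Therefore
$$E=\sum_i\bigl(1-\tfrac12|c_i|\bigr)x^i\partial_i$$
satisfies $E\Phi=(3-m)\Phi$ and $\operatorname{Lie}_Eg=(2-m)g$. It follows that $\operatorname{Lie}_E(\circ)=\circ$, so $E$ is an Euler field. ∎

## References

[AT] D. Angella, A. Tomassini, *Inequalities à la Frölicher and cohomological decompositions*, J. Noncommut. Geom. 9 (2015), 505–542.

[B] J.-L. Brylinski, *A differential complex for Poisson manifolds*, J. Differential Geom. 28 (1988), 93–114.

[BK] S. Barannikov, M. Kontsevich, *Frobenius manifolds and formality of Lie algebras of polyvector fields*, Int. Math. Res. Not. 1998, no. 4, 201–215.

[C] G. R. Cavalcanti, *New aspects of the $dd^c$-lemma*, D.Phil. thesis, Oxford, arXiv:math/0501406.

[D] P. Deligne, *Théorème de Lefschetz et critères de dégénérescence de suites spectrales*, Publ. Math. IHÉS 35 (1968), 107–126.

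[FMU] M. Fernández, V. Muñoz, L. Ugarte, *The $d\delta$-lemma for weakly Lefschetz symplectic manifolds*, arXiv:math/0501259.

[G] V. Guillemin, *Symplectic Hodge theory and the $d\delta$-lemma*, preprint, MIT, 2001.

[H] J. E. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Springer, 1972.

[K] J.-L. Koszul, *Crochet de Schouten–Nijenhuis et cohomologie*, Astérisque, hors série (1985), 257–271.

[Li] D. Lin, *Compatible almost complex structures on the Hard Lefschetz condition*, arXiv:2312.16948.

[LS] Y. Lin, R. Sjamaar, *Equivariant symplectic Hodge theory and the $d_G\delta$-lemma*, arXiv:math/0310048.

[Man] Yu. I. Manin, *Three constructions of Frobenius manifolds: a comparative study*, Asian J. Math. 3 (1999), 179–220.

[Mat] O. Mathieu, *Harmonic cohomology classes of symplectic manifolds*, Comment. Math. Helv. 70 (1995), 1–9.

[Me] S. A. Merkulov, *Formality of canonical symplectic complexes and Frobenius manifolds*, Int. Math. Res. Not. 1998, no. 14, 727–733; arXiv:math/9805072.

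[TW] A. Tomassini, X. Wang, *Some results on the hard Lefschetz condition*, Internat. J. Math. 29 (2018).

[TY] L.-S. Tseng, S.-T. Yau, *Cohomology and Hodge theory on symplectic manifolds: I*, J. Differential Geom. 91 (2012), 383–416.

[Y] D. Yan, *Hodge structure on symplectic manifolds*, Adv. Math. 120 (1996), 143–154.
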